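\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tR}{\tilde{\mathcal R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the embedding theorem\\ for harmful structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conti and Segnan Dalmasso proved that a pseudo-Riemannian spin manifold with a real analytic harmful structure is a hypersurface in an Einstein manifold with a Killing spinor. We give a short proof, valid in every dimension and signature, for a space-like or time-like normal.

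Once the tangential part of the Einstein equation has been solved, the remaining part and the Killing equation follow together from one induction on the order of vanishing along the hypersurface.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C27, 53C50, 35A10}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
Let $(Z,h)$ be a pseudo-Riemannian spin manifold of dimension $n+1$, and let $\lambda$ be a real or purely imaginary number. The Killing spinors with Killing number $\lambda$ are the nonzero solutions of
\begin{equation}\label{eqn:killing}
\nabla_X\Psi=\lambda X\cdot\Psi,\qquad X\in TZ.
\end{equation}
When $h$ is Riemannian, they are tied to the first eigenvalue of the Dirac operator \cite{Friedrich} and to special holonomy \cite{Bar}, and their existence implies $\Ric=4n\lambda^2h$. For indefinite metrics the Einstein condition is an additional requirement (see \cite{Bohle}). We are concerned with the Cauchy problem for these two equations, with data on a nondegenerate hypersurface $M$.

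\smallskip
For $\lambda=0$, the data consist of a metric, a symmetric tensor $A$ and a generalized Killing spinor. B\"ar, Gauduchon and Moroianu \cite{BGM} constructed the ambient metric explicitly when $A$ is a Codazzi tensor. Ammann, Moroianu and Moroianu \cite{AMM} solved the Riemannian problem for all real analytic data, building on Koiso's existence theorem for Einstein metrics \cite{Koiso}; for smooth data there may be no solution \cite{Bryant,AMM}. Parallel null spinors on Lorentzian manifolds, with no Einstein condition, are treated in \cite{BLL,Lischewski}; see \cite{Shahbazi} for an account of recent work in that signature.

For arbitrary $\lambda$ and signature, the data were identified by Conti and Segnan Dalmasso \cite{CS}, who named them \emph{harmful structures}. These consist of two spinors on $M$ that solve a first order system involving $A$ and $\lambda$, where $A$ is subject to $d\tr A+\delta A=0$. The main theorem of that paper, \cite[Theorem~5.4]{CS}, states that every real analytic harmful structure is induced by a Killing spinor on an Einstein manifold. It is applied to Lie groups in \cite{CRS}.

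The only proof we know is the original one, which is modelled on \cite{AMM} and has three stages. First, the spinorial, Ricci and scalar curvature of $M$ are computed, in order to verify the scalar constraint of the Einstein equation. Next, a pseudo-Riemannian version of Koiso's theorem provides the metric. Finally, the spinor is extended by parallel transport for $\tn_X=\nabla_X-\lambda X\cdot{}$, and the curvature is differentiated to obtain a closed system for $L=\tn\Psi$ and an auxiliary spinor-valued two-form $Q$.

\smallskip
In this paper we prove the same theorem (Theorem~\ref{thm:main}) by a shorter argument, based on two observations. The first is that the tangential curvature terms $\tR_{XY}\Psi$ are tangential derivatives of $L$, so they vanish along $M$ to at least the same order as $L$. Hence no unknown $Q$, and no evolution equation for it, is needed. The second is that the metric need not be known to be Einstein beforehand. We impose only the tangential part of the Einstein equation. The Clifford contraction of $\tR$ then controls both the normal derivative of $L$ and the normal-normal component of the Einstein equation, while the contracted Bianchi identity controls the mixed components. These three facts form a single induction (Proposition~\ref{prop:induction}). The curvature of $M$ is never computed, and neither Koiso's theorem nor any result of \cite{CS} is used. We rely only on the Cauchy--Kovalevskaya theorem and on standard curvature and hypersurface formulae.

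The individual ingredients are not new. The evolution equation for the metric and the use of the Bianchi identity to propagate constraints are classical, and appear in \cite{Koiso}; an order by order version is indicated in \cite[Section~2]{AMM}. Extending the spinor by parallel transport, and recovering normal curvature terms from tangential ones by Clifford contraction, are ideas we take from \cite{BGM,AMM,CS}. In supergravity, the same contraction shows that $\tn\Psi$ solves the Rarita--Schwinger equation on an Einstein background \cite{DZ,Townsend}, and it is used to deduce components of the Einstein equation from supersymmetry (see e.g.\ \cite{GP}). Our contribution is the way these ingredients are combined.

As in \cite{CS} and in the restatement in \cite[Section~2]{CRS}, analyticity is required of both Cauchy data, $g$ and $A$. We do not address the smooth Lorentzian problem raised in \cite{CS}.

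\section{Generalized cylinders and the Einstein equation}
In this section we construct the ambient metric. For the moment, only the tangential components of the Einstein equation are imposed.

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n$ and signature $(p,q)$, and fix $\epsilon=\pm1$. By a \emph{generalized cylinder} over $M$ we mean an open neighbourhood $Z$ of $M=M\times\{0\}$ in $M\times\R$ that meets each line $\{x\}\times\R$ in an interval, together with a metric
\[h=g_t+\epsilon\,dt^2,\qquad g_0=g.\]
Its signature is $(p+1,q)$ if $\epsilon=1$, and $(p,q+1)$ if $\epsilon=-1$. We set
\[\nu=\partial_t,\qquad W_t=-\nabla\nu=-\tfrac12g_t^{-1}\dot g_t.\]
The Weingarten operator of $M$ is $A=\epsilon W_0$, so that $\nabla_XY=\nabla^M_XY+g(A(X),Y)\nu$. The divergence of an endomorphism is $(\delta A)(X)=-\tr\bigl(Y\mapsto(\nabla^M_YA)X\bigr)$.

For $X,Y$ tangent to a slice $t=\text{const}$, the Gauss, Codazzi and Riccati equations give
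\begin{align}
\Ric(\nu,X)&=(d\tr W_t+\delta^{g_t}W_t)(X),\label{eqn:mixed}\\
\Ric(X,Y)&=\Ric^{g_t}(X,Y)+\epsilon\,g_t\bigl(2W_t^2X-(\tr W_t)W_tX,Y\bigr)-\tfrac\epsilon2\ddot g_t(X,Y).\label{eqn:tangential}
\end{align}
For $\epsilon=1$ these are in \cite[Proposition~4.1]{BGM}. For $\epsilon=-1$, apply that case to $-h$, which has the same connection and Ricci tensor as $h$.

We use coordinates $x^0=t,x^1,\dotsc,x^n$ induced by analytic charts of $M$. The indices $a,b$ run from $0$ to $n$, the indices $j,l$ from $1$ to $n$, and repeated indices are summed. Given $\lambda$ with $\lambda^2\in\R$, we write
\[E=\Ric-4n\lambda^2h.\]

\begin{lemma}\label{lemma:metric}
Suppose that $g$ is real analytic, and let $A$ be a real analytic symmetric endomorphism of $TM$. Then there is a real analytic generalized cylinder over $M$ with Weingarten operator $A$ such that $E_{jl}=0$ on $Z$. It satisfies
\begin{align}
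E_{0j}&=\epsilon\,(d\tr A+\delta A)(\partial_j)&&\text{on }M,\label{eqn:initialE}\\
\partial_tE_{0j}&=\tfrac12\partial_jE_{00}+C_j^{ab}E_{ab}&&\text{on }Z,\label{eqn:bianchi}
\end{align}
where the $C_j^{ab}$ are smooth functions.
\end{lemma}
\begin{proof}
By \eqref{eqn:tangential}, the equations $E_{jl}=0$ take the form
\[\ddot g_t=F(g_t,\dot g_t,\partial_xg_t,\partial_x^2g_t),\]
with $F$ analytic where $g_t$ is nondegenerate. By the Cauchy--Kovalevskaya theorem \cite[Chapter~1]{Folland}, a system of this form with analytic initial data has an analytic solution near each point of $M$. We take $g_0=g$ and $\dot g_0=-2\epsilon\,g(A\,\cdot,\cdot)$, and obtain nondegenerate solutions on sets $U\times(-r,r)$ that cover $M$. The system does not depend on the chart, and it determines all $t$-derivatives of $g_t$ at $t=0$. Hence these solutions agree on overlaps, and we let $Z$ be the union of their domains.

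Equation \eqref{eqn:initialE} is \eqref{eqn:mixed} at $t=0$. Since $E-\Ric$ is a constant multiple of $h$, the contracted Bianchi identity gives
\[h^{ab}(\nabla_aE)_{bj}=\tfrac12\partial_j(h^{ab}E_{ab}).\]
As $h^{00}=\epsilon$, $h^{0l}=0$ and $E_{jl}=0$, the right-hand side is $\frac\epsilon2\partial_jE_{00}$, and the left-hand side is $\epsilon\,\partial_tE_{0j}$ plus products of Christoffel symbols with components of $E$. This proves \eqref{eqn:bianchi}.
\end{proof}

\section{Harmful structures and hypersurfaces}
In this section we recall the definition of a harmful structure, and rewrite it as the Killing equation in the directions tangent to $M$. This reverses the computation in \cite[Section~3]{CS}.

Assume that $M$ is spin, and denote Clifford multiplication on $\Sigma M$ by $\odot$, with $X\odot X\odot{}=-g(X,X)$. We treat the \emph{real} and the \emph{imaginary} case at once, by setting respectively
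\[(\epsilon,\sigma)=(1,1),\qquad(\epsilon,\sigma)=(-1,-i);\]
in both cases $\sigma^2=\epsilon$. For $n$ even, let $J=i^{\frac{2-3q-p}2}\omega_M\odot{}$, where $\omega_M$ is the volume element. Then $J$ is parallel, $J^2=-1$, and $J$ anticommutes with each $X\odot{}$.

A \emph{weakly harmful structure} is a pair of smooth spinors $(\phi,\psi)$, with $\psi$ nowhere zero, such that
\begin{equation}\label{eqn:harmful}
\begin{cases}
\nabla^M_X\psi=\sigma\bigl(\frac12A(X)\odot\psi+\lambda X\odot\phi\bigr),\\[2pt]
\nabla^M_X\phi=\sigma\bigl(\epsilon\lambda X\odot\psi-\frac12A(X)\odot\phi\bigr),
\end{cases}
\end{equation}
where $A$ is a symmetric endomorphism and $\lambda^2\in\R$. For $n$ even we also require $\phi=\sigma J\psi$. The structure is \emph{harmful} if $d\tr A+\delta A=0$, and \emph{real analytic} if $g$ and $A$ are.

\begin{remark}
This includes all the structures considered in \cite{CS}, whose definition differs in two details. First, $\phi$ is there assumed to be nowhere zero, which we do not need. Second, the condition for $n$ even is written there as $\phi=J\psi$ in the imaginary case too. With that normalization, applying $J$ to the first equation of \eqref{eqn:harmful} and comparing with the second gives $\lambda=0$. The equations then decouple, and $(\sigma\phi,\psi)$ satisfies our definition.
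\end{remark}

Let $(Z,h)$ be a generalized cylinder over $M$ with Weingarten operator $A$. Since $Z$ deformation retracts onto $M$, the spin structure of $M$ extends to $Z$. We use the standard description of spinors on a hypersurface, given in \cite[Sections~2 and~3]{BGM} for a space-like normal and recalled in \cite[Section~3]{CS} for both signs. For a suitable orientation of $Z$, the bundle $\Sigma M$ is identified with $\Sigma Z|_M$ if $n$ is even and with $\Sigma_+Z|_M$ if $n$ is odd, in such a way that
\begin{equation}\label{eqn:gauss}
\sigma X\odot u=\nu\cdot X\cdot u,\qquad\nabla_Xu=\nabla^M_Xu-\tfrac12\nu\cdot A(X)\cdot u
\end{equation}
for $X\in TM$ and $u$ a section of $\Sigma M$.

If $n$ is even, both $\nu$ and $J$ anticommute with every $X\odot{}$. By Schur's lemma and $\nu\cdot\nu=-\epsilon$, the normal $\nu$ acts as $\pm\sigma J$. Reversing the orientation of $Z$ changes the sign of Clifford multiplication and preserves \eqref{eqn:gauss}. We may therefore assume that $\nu$ acts as $\epsilon\sigma J$, so that $\phi=\epsilon\,\nu\cdot\psi$.

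Define a section of $\Sigma Z|_M$ by
\begin{equation}\label{eqn:initialspinor}
\Psi_0=\psi\quad(n\text{ even}),\qquad\Psi_0=\psi-\nu\cdot\phi\quad(n\text{ odd}).
\end{equation}

\begin{lemma}\label{lemma:initial}
If $(\phi,\psi)$ is weakly harmful, then $\Psi_0$ is nowhere zero, and $\nabla_X\Psi_0=\lambda X\cdot\Psi_0$ for all $X\in TM$.
\end{lemma}
\begin{proof}
By \eqref{eqn:gauss}, the system \eqref{eqn:harmful} reads
\[\nabla_X\psi=\lambda\,\nu\cdot X\cdot\phi,\qquad\nabla_X\phi=\epsilon\lambda\,\nu\cdot X\cdot\psi-\nu\cdot A(X)\cdot\phi.\]
Set $\chi=-\nu\cdot\phi$. Using $\nabla_X\nu=-\epsilon A(X)$ and $\nu\cdot\nu=-\epsilon$, we find
\[\nabla_X\psi=\lambda X\cdot\chi,\qquad\nabla_X\chi=\epsilon A(X)\cdot\phi-\nu\cdot\nabla_X\phi=\lambda X\cdot\psi.\]
If $n$ is even, then $\chi=\psi=\Psi_0$. If $n$ is odd, then $\Psi_0=\psi+\chi$, and the two summands have opposite chirality. The statement follows in both cases.
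\end{proof}

\section{Extension to a Killing spinor}
In this section we extend $\Psi_0$ to $Z$, and prove the Einstein equation and the Killing equation together.

Fix a real analytic weakly harmful structure on $M$, and let $(Z,h)$ be given by Lemma~\ref{lemma:metric}. Write $\gamma_a$ for Clifford multiplication by $\partial_a$ and $\gamma^a=h^{ab}\gamma_b$. Note that $\gamma^0$ is invertible, since $(\gamma^0)^2=-\epsilon$. Consider the connection $\tn_a=\nabla_a-\lambda\gamma_a$ on $\Sigma Z$, with curvature $\tR_{ab}=[\tn_a,\tn_b]$.

\begin{lemma}\label{lemma:contraction}
The following identities hold on $Z$:
\begin{align}
\gamma^0\bigl(\tR_{0j}-\tfrac12E_{0j}\bigr)&=-\gamma^l\tR_{lj},\label{eqn:first}\\
\tfrac12E_{00}\gamma^0&=-\gamma^j\bigl(\tR_{0j}+\tfrac12E_{0j}\bigr).\label{eqn:second}
\end{align}
\end{lemma}
\begin{proof}
The curvature $\mathcal R$ of the spin connection satisfies the standard identity $\gamma^a\mathcal R_{ab}=\frac12\Ric_{ab}\gamma^a$ (see \cite[Section~2]{BGM}). Since $\nabla$ is torsion-free and Clifford multiplication is parallel,
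\[\tR_{ab}=\mathcal R_{ab}+\lambda^2[\gamma_a,\gamma_b]=\mathcal R_{ab}+2\lambda^2(\gamma_a\gamma_b+h_{ab}).\]
As $\gamma^a\gamma_a=-(n+1)$, we obtain
\[\gamma^a\tR_{ab}=\tfrac12\Ric_{ab}\gamma^a-2n\lambda^2\gamma_b=\tfrac12E_{ab}\gamma^a.\]
Taking $b=j$ and using $E_{lj}=0$ gives \eqref{eqn:first}; taking $b=0$ gives \eqref{eqn:second}.
\end{proof}

Extend $\Psi_0$ to a spinor $\Psi$ on $Z$ by $\tn$-parallel transport along the lines $\{x\}\times\R$. Then $\Psi$ is nowhere zero and $\tn_0\Psi=0$. Set $L_j=\tn_j\Psi$.

Over a chart of $M$, we trivialize $\Sigma Z$ by transporting an analytic frame along the same lines. The resulting frame is analytic, because it solves a linear ODE with analytic coefficients and initial data. In this frame, $\Psi$ does not depend on $t$, $\tn_0=\partial_t$, and $\tn_j=\partial_j+\theta_j$ with $\theta_j$ analytic. In particular, $L_j$ is analytic in $t$. By the definition of curvature,
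\begin{equation}\label{eqn:curvatureL}
\tR_{lj}\Psi=\tn_lL_j-\tn_jL_l,\qquad\tR_{0j}\Psi=\partial_tL_j.
\end{equation}

We write $u=O(t^k)$ if $u$ is $t^k$ times a smooth function, possibly spinor-valued. This property is preserved by the tangential derivatives $\partial_j$ and $\tn_j$. Moreover, if $u$ vanishes on $M$ and $\partial_tu=O(t^k)$, then $u=O(t^{k+1})$.

\begin{proposition}\label{prop:induction}
If $d\tr A+\delta A=0$, then $L_j$ and $E_{ab}$ are $O(t^k)$ for every $k\geq1$.
\end{proposition}
\begin{proof}
We prove by induction on $k$ that
\begin{equation}\label{eqn:hypothesis}
L_j=O(t^k),\qquad E_{0j}=O(t^k),\qquad j=1,\dotsc,n,
\end{equation}
and show along the way that \eqref{eqn:hypothesis} implies $E_{00}=O(t^k)$. The case $k=1$ is given by Lemma~\ref{lemma:initial} and \eqref{eqn:initialE}. Assume that \eqref{eqn:hypothesis} holds for some $k\geq1$.

By \eqref{eqn:curvatureL}, we have $\tR_{lj}\Psi=O(t^k)$. Applying \eqref{eqn:first} to $\Psi$ and inverting $\gamma^0$, we get
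\[\partial_tL_j=\tR_{0j}\Psi=O(t^k),\]
and therefore $L_j=O(t^{k+1})$.

Applying \eqref{eqn:second} to $\Psi$ now gives $E_{00}\gamma^0\Psi=O(t^k)$. Since $\gamma^0\Psi$ is nowhere zero, $E_{00}=O(t^k)$.

Thus every component of $E$ is $O(t^k)$. By \eqref{eqn:bianchi}, $\partial_tE_{0j}=O(t^k)$, and therefore $E_{0j}=O(t^{k+1})$.
\end{proof}

The embedding theorem is an immediate consequence.

\begin{theorem}[{Conti and Segnan Dalmasso \cite[Theorem~5.4]{CS}}]\label{thm:main}
Let $(M,g)$ be a pseudo-Riemannian spin manifold of dimension $n$ and signature $(p,q)$, and let $(\phi,\psi)$ be a real analytic harmful structure on $M$, with tensor $A$ and constant $\lambda$. Then $(M,g)$ embeds isometrically, as a hypersurface with Weingarten operator $A$, in a spin manifold $(Z,h)$ such that:
\begin{itemize}
\item the signature of $h$ is $(p+1,q)$ if the structure is real, and $(p,q+1)$ if it is imaginary;
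\item $h$ is Einstein, with $\Ric=4n\lambda^2h$;
\item $\psi$ extends to a Killing spinor $\Psi$ with Killing number $\lambda$, in the sense that $\Psi|_M=\psi$ for $n$ even and $\Psi|_M=\psi-\nu\cdot\phi$ for $n$ odd.
\end{itemize}
\end{theorem}
\begin{proof}
Take $(Z,h)$ and $\Psi$ as above. Each line $\{x\}\times\R$ meets $Z$ in an interval containing $0$. On this interval $L_j$ and $E_{ab}$ are analytic in $t$, and by Proposition~\ref{prop:induction} they vanish to infinite order at $t=0$. Hence they vanish identically. So $E=0$, and $\tn_j\Psi=0=\tn_0\Psi$, which is \eqref{eqn:killing}.
\end{proof}

The same identities show that the condition on $A$ is automatic when $h$ is positive definite. We thus recover \cite[Corollary~5.5]{CS}. Taking $\lambda=0$, with $\phi=J\psi$ for $n$ even and $\phi=0$ for $n$ odd, we also recover the existence statement of \cite[Theorem~1.1]{AMM}.

\begin{corollary}\label{cor:riemannian}
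If $g$ is Riemannian, the conclusion of Theorem~\ref{thm:main} holds for every real analytic weakly harmful structure of real type.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma:initial} and \eqref{eqn:curvatureL}, $\tR_{lj}\Psi=0$ along $M$. There, \eqref{eqn:first} gives $\tR_{0j}\Psi=\frac12E_{0j}\Psi$, and \eqref{eqn:second} becomes
\[\xi\cdot\Psi=0,\qquad\xi=\tfrac12E_{00}\,dt+E_{0j}\,dx^j.\]
Multiplying by $\xi$ again shows that $h(\xi,\xi)=0$, so $\xi=0$. By \eqref{eqn:initialE}, the structure is harmful.
\end{proof}

\begin{example}
In indefinite signature $\xi$ can be a nonzero null covector, and the condition on $A$ cannot be dropped. Let $M=\R^3$, with
\[g=du\otimes dv+dv\otimes du+dx\otimes dx,\qquad A=f\,du\otimes\partial_v,\qquad\lambda=0,\]
where $f$ is analytic; tensors of this kind appear in \cite[Section~2]{CRS}. Let $\phi=\psi$ be a nonzero constant spinor with $\partial_v\odot\psi=0$. Both sides of \eqref{eqn:harmful} vanish, so the structure is weakly harmful for either sign $\epsilon$, and
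\[d\tr A+\delta A=-(\partial_vf)\,du.\]
If $\partial_vf$ is not identically zero, \eqref{eqn:mixed} shows that no Einstein extension has Weingarten operator $A$. If $f=f(u,x)$, the structure is harmful, and by \eqref{eqn:tangential} the metric of Theorem~\ref{thm:main} is
\[h=g+H(u,x,t)\,du^2+\epsilon\,dt^2,\]
where $H$ is the analytic solution of $\partial_x^2H+\epsilon\,\partial_t^2H=0$ with $H=0$ and $\partial_tH=-2\epsilon f$ at $t=0$.
\end{example}

\end{document}
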